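\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Non-conformal skew products with overlaps]{Exact dimensionality for non-conformal skew product endomorphisms with overlaps}
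\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider skew product endomorphisms with injective $C^{1+\alpha}$ fiber maps, and ergodic measures whose fiber Lyapunov exponents are finite and negative. We prove that the conditional measures on fibers are exact dimensional, and that their dimension satisfies a Ledrappier--Young formula. The base transformation is arbitrary, and we assume no conformality, separation condition, Gibbs property or finiteness of entropy. This extends the theorem of Mihailescu and Urba\'nski on conformal Smale endomorphisms. It also removes the discreteness hypothesis from the exact dimensionality theorems of Brown and Rodriguez Hertz for contracting stationary measures, and of Ledrappier and Lessa for Furstenberg measures. Over expanding Markov--R\'enyi maps we obtain global exact dimensionality, and we apply it to continued fractions.
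\end{abstract}

\maketitle

\textbf{Keywords:} Skew products, exact dimensionality, Ledrappier--Young formula, Furstenberg entropy, stationary measures, overlaps.

\tableofcontents

\section{Introduction}

We study the dimension of invariant measures for skew product endomorphisms
$$
F(x,y)=(f(x),g_x(y))
$$
which contract in fibers. Our starting point is the main theorem of Mihailescu and Urba\'nski \cite[Theorem 6.2]{MU}. There $f$ is a finitely irreducible shift on a countable alphabet, the maps $g_x$ are uniform conformal contractions satisfying the Strong Open Set Condition, and the measure is the Gibbs state of a summable H\"older potential. The conclusion is that almost all conditional measures on fibers are exact dimensional, with dimension equal to entropy divided by Lyapunov exponent. Our aim is to prove exact dimensionality without any of these hypotheses.

In Section~\ref{setting} we fix the setting. The base map $f$ is any Borel transformation, the maps $g_x$ are injective and $C^{1+\alpha}$ with tempered bounds, and $\mu$ is any ergodic measure with fiber Lyapunov exponents
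$$
0>-\chi_1>\dots>-\chi_k>-\infty .
$$
In Section~\ref{stable} we describe the strong stable relations in fibers. In Section~\ref{entropies} we attach to them partial Furstenberg entropies $0=h_0\le h_1\le\dots\le h_k$. The main result is Theorem~\ref{main}. It says that the $h_i$ are finite, and that the conditional measures $\mu_x$ on fibers satisfy
$$
\lim_{r\to0}\frac{\log\mu_x(B(y,r))}{\log r}=\sum_{i=1}^k\frac{h_i-h_{i-1}}{\chi_i}\qquad\text{for $\mu$-a.e. }(x,y).
$$

The closest earlier results are of two kinds. For a \emph{single} exponent, overlaps were treated by Feng and Hu \cite{FH}, and by Mihailescu and Urba\'nski \cite{MU2} for random countable systems of finite entropy. Recently Mukherjee \cite{Mu} settled the single exponent case for $C^1$ diffeomorphisms over an arbitrary base. For \emph{several} exponents, exact dimensionality was proved by Feng \cite{F} for finite affine systems, by Rapaport \cite{Ra} for finitely supported random walks on projective spaces, and by Ledrappier and Lessa \cite{LL1}, \cite{LL2} for countably supported random walks on flag spaces. Brown and Rodriguez Hertz \cite{BRH} proved it for nonlinear $C^{1+\alpha}$ systems under a finite entropy condition; for random walks, their driving measure is discrete and has finite Shannon entropy. They leave open whether these two hypotheses are needed \cite[\S2.5]{BRH}, and the case of several negative exponents with a non-discrete driving measure is stated as open in \cite[\S1.2]{Mu}. Theorem~\ref{main} shows that, when all exponents are negative, neither hypothesis is needed for exact dimensionality.

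The shape of the formula and the use of strong stable sets go back to Ledrappier and Young \cite{LY}. Furstenberg entropy is treated as mutual information in \cite{Le}, \cite{LL1}, \cite{Mu}. Our proof differs from the Ledrappier--Young scheme in that it does not add up dimensions one foliation at a time, and it uses no counting of cylinders and no regularity of holonomies. We estimate directly how much a cube of side $e^{-t}$ around $y$ reveals about the prehistory of $x$. For about $t/\chi_i$ backward steps the cube locates the $i$-th strong stable class of the preimage, and this class carries the information $h_i$ about the next step. Both bounds then follow by applying Markov's inequality and the Borel--Cantelli Lemma to likelihood ratios. This last device is borrowed from information theory, see Algoet and Cover \cite{AC}.

In Section~\ref{smale} we apply the theorem to Smale endomorphisms with overlaps, conformal or not (Theorem~\ref{thmsmale}), and we recover the formula of \cite{MU}. In Section~\ref{stationary} we treat stationary measures with arbitrary driving measures, including Furstenberg measures (Theorem~\ref{thmstat}). In Section~\ref{emr} we prove \emph{global} exact dimensionality over expanding Markov--R\'enyi (EMR) maps, when $g_x$ is piecewise Lipschitz in $x$ (Theorem~\ref{global}). An example shows that H\"older dependence on $x$ does not suffice for the dimensions to add, so a hypothesis of this kind is needed also in \cite[Theorem 8.6]{MU}. In Section~\ref{dl} we obtain a Doeblin--Lenstra type statement for all ergodic measures of the Gauss map with finite Lyapunov exponent.

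Finiteness of the exponents cannot be dropped. P\'erez Pereira \cite{PP} found Gibbs measures for the Gauss map, with infinite exponent, which are not exact dimensional; up to bounded densities they are fiber measures for the skew product of Section~\ref{dl}. We do not treat maps which are only $C^1$, nor measures having a non-negative fiber exponent. For the latter, in the discrete case, see \cite{BRH} and Brown and Lee \cite{BL}.

\section{Smooth Skew Products and Contracting Measures}\label{setting}

Let $X$ be a standard Borel space, with a fixed compatible Polish topology, and let $f:X\to X$ be a Borel map. Let $M\subset\R^N$ be either $\R^N$ itself or a compact smooth submanifold without boundary. Distances are Euclidean, and $\exp_y$ is the exponential map of $M$.

\begin{dfn}
Let $\hat Y\subset X\times M$ be a Borel set whose sections $Y_x$ are open in $M$. A \emph{smooth skew product} is a Borel map $F:\hat Y\to\hat Y$, $F(x,y)=(fx,g_x(y))$, such that each $g_x:Y_x\to Y_{fx}$ is an injective $C^1$ map with invertible derivative.
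\end{dfn}

We write $g_x^n=g_{f^{n-1}x}\circ\dots\circ g_x$, and $A(z)=Dg_x(y)$ for $z=(x,y)$.

\begin{dfn}\label{contracting}
An ergodic $F$-invariant Borel probability measure $\mu$ is called \emph{contracting} if:
\begin{itemize}
\item[(C1)] $\log^+\|A\|$ and $\log^+\|A^{-1}\|$ are $\mu$-integrable.
\item[(C2)] The distinct Lyapunov exponents $-\chi_1>\dots>-\chi_k$ of the cocycle $A$ are negative.
\item[(C3)] There are $\alpha\in(0,1]$ and a measurable $\ell:\hat Y\to[1,\infty)$ such that, for a.e. $z=(x,y)$, we have $\frac1n\log\ell(F^nz)\to0$, and the map $G_z=\exp_{g_x(y)}^{-1}\circ g_x\circ\exp_y$ is defined for $|u|<1/\ell(z)$ and satisfies there
$$
\|DG_z(u)-A(z)\|\le\ell(z)|u|^\alpha .
$$
\end{itemize}
\end{dfn}

The growth condition on $\ell$ holds whenever $\log\ell\in L^1(\mu)$. Until the end of Section~\ref{volume} we fix a contracting measure $\mu$. Its projection to $X$ is denoted by $m$, and its conditional measures on fibers by $\mu_x$. We identify $\{x\}\times Y_x$ with $Y_x$. A measure $\nu$ is \emph{exact dimensional}, of dimension $\delta$, if $\log\nu(B(y,r))/\log r\to\delta$ as $r\to0$ for $\nu$-a.e. $y$.

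We regard the natural extension of $(F,\mu)$ as an ergodic stationary sequence
$$
z_j=(x_j,y_j),\qquad z_{j+1}=F(z_j),\qquad j\in\Z,
$$
with probability $\PP$ and expectation $\EE$. Note that $x_{-n}$ determines $x_j$ for all $j\ge-n$, and that the law of $y_{-n}$ given $x_{-n}$ is $\mu_{x_{-n}}$. For a countably valued random variable $\xi$ and a $\sg$-algebra $\cG$, we denote by $\PP(\xi|\cG)$ the conditional probability of the value actually taken, that is,
$$
\PP(\xi|\cG)=\sum_a\one_{\{\xi=a\}}\PP(\xi=a|\cG).
$$
It is positive almost surely. Markov's inequality and the Borel--Cantelli Lemma give the following.

\begin{obs}\label{BC}
Suppose that for each $t\in\N$ we are given at most $Ct^2$ non-negative random variables, each of expectation at most $C$. Then almost surely, for all large $t$, all of them are at most $t^4$.
\end{obs}

\begin{lem}\label{compare}
Let $\xi,\eta$ be countably valued. Suppose that on an event $W$ each value of $\eta$ occurs together with at most $C$ values of $\xi$. Then, for every $\sg$-algebra $\cG$,
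$$
\EE\Big[\one_W\frac{\PP(\eta|\cG)}{\PP(\xi|\cG)}\Big]\le C.
$$
\end{lem}

\begin{proof}
A pair of values $(\xi,\eta)=(a,b)$ which occurs on $W$ contributes at most $\PP(\eta=b|\cG)$ to the conditional expectation given $\cG$. Now sum over these pairs.
\end{proof}

For $t\in\N$ let $\cD_t$ be the standard partition of a Euclidean space into half-open cubes of side $e^{-t}$, and let $D_t(y)$ be the cube containing $y$.

\begin{lem}\label{cubes}
Let $\nu$ be a Borel probability measure on $\R^N$. For $\nu$-a.e. $y$, the lower and upper pointwise dimensions of $\nu$ at $y$ equal the lower and upper limits of $-\frac1t\log\nu(D_t(y))$, and they are at most $N$.
\end{lem}

\begin{proof}
The ratio $\nu(B(y,\sqrt Ne^{-t}))/\nu(D_t(y))$ is at least $1$, and its integral is bounded by a constant depending only on $N$. The integral of $e^{-Nt}/\nu(D_t(y))$ over a fixed bounded set is also bounded in $t$. Apply Observation~\ref{BC} to both functions.
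\end{proof}

\section{Strong Stable Relations in Fibers}\label{stable}

We use the Oseledets--Pesin reduction theorem \cite[Theorem S.2.10]{KH}, applied to the natural extension, in the following form. There is a Borel set $R\subset\hat Y$, with $\mu(R)=1$ and $F(R)\subset R$, such that every $z=(x,y)\in R$ satisfies (C3) and has the following property. Put $y_n=g_x^n(y)$ and $A_n=A(F^nz)$ for $n\ge0$. There are splittings
$$
T_{y_n}M=E_n^1\oplus\dots\oplus E_n^k,\qquad A_nE_n^j=E_{n+1}^j,
$$
and for each $\e'>0$ there are a constant $C\ge 1$ and norms $\|\cdot\|_n$ on $T_{y_n}M$, such that for $w=\sum_jw^j$ with $w^j\in E_n^j$,
\begin{equation}\label{norms}
\begin{gathered}
\|w\|_n=\max_j\|w^j\|_n,\qquad |w|\le\|w\|_n\le Ce^{\e'n}|w|,\\
e^{-\chi_j-\e'}\|w^j\|_n\le\|A_nw^j\|_{n+1}\le e^{-\chi_j+\e'}\|w^j\|_n .
\end{gathered}
\end{equation}
Let $\e_0=\frac14\min\{\chi_1,\chi_2-\chi_1,\dots,\chi_k-\chi_{k-1}\}$. The next lemma is the usual cone argument of Pesin theory. It is the only place where smoothness is used.

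\begin{lem}\label{cones}
Let $z=(x,y)\in R$ and $0<\e<\e_0$, and write $g^{p,n}=g_{f^px}^{n-p}$. There are $c>0$ and open sets $U_p\subset Y_{f^px}$, $p\ge0$, such that:
\begin{itemize}
\item[(a)] $U_p\supset M\cap B(y_p,ce^{-2\e p})$.
\item[(b)] $\diam g^{p,n}(U_p)=O(e^{-(\chi_1-\e)n})$ as $n\to\infty$.
\item[(c)] Let $1\le i\le k$ and $v\in U_p\setminus\{y_p\}$. Then either $i<k$ and $|g^{p,n}(v)-y_n|=O(e^{-(\chi_{i+1}-\e)n})$, or there are neighborhoods $V$ of $y_p$ and $V'$ of $v$ with
$$
\liminf_{n\to\infty}e^{(\chi_i+2\e)n}\dist\big(g^{p,n}(V),g^{p,n}(V')\big)>0 .
$$
\end{itemize}
\end{lem}

\begin{proof}
Take $\e'=\alpha\e/2$ in \eqref{norms}, and enlarge $C$ so that $\ell(F^nz)\le Ce^{\e'n}$. For a small $r\in(0,1/C)$ let
$$
B_n=\{u\in T_{y_n}M:\|u\|_n<re^{-\e n}\},\qquad U_n=\exp_{y_n}(B_n).
$$
The maps $\exp_{y_n}$ are uniformly bi-Lipschitz on $B_n$, so (a) follows from \eqref{norms}.

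By (C3), the map $G_n=G_{F^nz}$ is defined on $B_n$. For $u\in B_n$, the norm of $DG_n(u)-A_n$, from $\|\cdot\|_n$ to $\|\cdot\|_{n+1}$, is at most
$$
Ce^{\e'(n+1)}\cdot Ce^{\e'n}\cdot r^\alpha e^{-\alpha\e n}=C^2e^{\e'}r^\alpha=:\beta .
$$
Choose $r$ so small that $\beta<e^{-\chi_k}(e^{-\e'}-e^{-\e})$. Let $u,u'\in B_n$, and put $w=u'-u$ and $\tilde w=G_n(u')-G_n(u)$. As $B_n$ is convex,
\begin{equation}\label{perturb}
\|\tilde w-A_nw\|_{n+1}\le\beta\|w\|_n .
\end{equation}
Hence $\|\tilde w\|_{n+1}\le e^{-\chi_1+\e}\|w\|_n$. Since $G_n(0)=0$, this gives $G_n(B_n)\subset B_{n+1}$, and then (b).

For (c), write $w=w^s+w^f$, where the slow part $w^s$ lies in $E_n^1\oplus\dots\oplus E_n^i$ and the fast part $w^f$ lies in the sum of the remaining spaces. Consider the open cone $\cC_n=\{w:\|w^f\|_n<\|w^s\|_n\}$. For $i=k$ it consists of all non-zero vectors. From \eqref{norms} and \eqref{perturb} we get
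\begin{align}
\|\tilde w^f\|_{n+1}&\le e^{-\chi_{i+1}+\e}\|w\|_n&&\text{if }i<k,\label{fast}\\
\|\tilde w^s\|_{n+1}&\ge e^{-\chi_i-\e}\|w\|_n&&\text{if }w\in\cC_n.\label{slow}
\end{align}
In particular, $w\in\cC_n$ implies $\tilde w\in\cC_{n+1}$.

Let $w_n=\exp_{y_n}^{-1}g^{p,n}(v)\in B_n$ for $n\ge p$. If no $w_n$ belongs to $\cC_n$, then $i<k$ and $\|w_n\|_n=\|w_n^f\|_n$ for all $n\ge p$. So \eqref{fast} gives the first alternative. Suppose instead that $w_q\in\cC_q$ for some $q$. By continuity there are neighborhoods $V,V'\subset U_p$ of $y_p,v$ such that, for every pair of points in $V\times V'$, the difference of the chart coordinates of their images at time $q$ lies in $\cC_q$ and has norm at least $\|w_q\|_q/2$. Iterating \eqref{slow} and using \eqref{norms}, we obtain the second alternative.
\end{proof}

\begin{dfn}
For points $z=(x,y)$ and $z'=(x,y')$ of $R$ in the same fiber, put
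$$
\kappa(z,z')=\liminf_{n\to\infty}-\frac1n\log|g_x^n(y)-g_x^n(y')| .
$$
For $0\le i<k$ we write $z\sim_iz'$ if $z,z'\in R$ are in the same fiber and $\kappa(z,z')\ge\chi_{i+1}$. The relation $\sim_k$ is equality. A subset of $R$ is \emph{$i$-saturated} if it is a union of $\sim_i$-classes, and a function on $R$ is \emph{$i$-saturated} if it is constant on these classes.
\end{dfn}

These are Borel equivalence relations, and they become finer as $i$ grows. The class of $z$ is denoted by $[z]_i$. For $z,z'\in R$ in the same fiber we have
\begin{equation}\label{equivariant}
z\sim_iz'\iff F(z)\sim_iF(z').
\end{equation}

\begin{prop}\label{separation}
Let $z=(x,y)$ and $z'=(x,y')$ belong to $R$.
\begin{itemize}
\item[(a)] The class $[z]_0$ is relatively open in the section $R_x$.
\item[(b)] If $1\le i\le k$, $z\not\sim_iz'$ and $\chi>\chi_i$, then there are neighborhoods $V$ of $y$ and $V'$ of $y'$ such that
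$$
e^{\chi n}\dist\big(g_x^n(V),g_x^n(V')\big)\longrightarrow\infty .
$$
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{cones}(b), $\kappa(z,z')>0$ when $y'$ is close to $y$. Suppose $\kappa(z,z')>0$, and let $\e<\min\{\e_0,\kappa(z,z')/2\}$. By Lemma~\ref{cones}(a) for this $\e$, we have $g_x^p(y')\in U_p$ for some $p$. Hence $\kappa(z,z')\ge\chi_1-\e$. Letting $\e\to0$ gives $z'\sim_0z$.

(b) Choose $\e<\e_0$ with $\chi_i+2\e<\chi$ and, if $i<k$, with $\kappa(z,z')<\chi_{i+1}-\e$. Suppose first that $v=g_x^p(y')$ belongs to $U_p$ for some $p$. By injectivity $v\ne y_p$, and the first alternative in Lemma~\ref{cones}(c) is excluded by the choice of $\e$. So we can pull back by $g_x^p$ the neighborhoods from the second alternative.

Otherwise, $|g_x^n(y')-g_x^n(y)|\ge ce^{-2\e n}$ for all $n$. Let $V,V'$ be the sets $U_0$ constructed for $z$ and for $z'$. Their images have diameters $O(e^{-(\chi_1-\e)n})=o(e^{-2\e n})$. So the distance between the images is at least $\frac c2e^{-2\e n}$ for large $n$.
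\end{proof}

Next we choose measurably one point in almost every class. Let $\partial$ be an isolated point added to $M$.

\begin{lem}\label{selector}
For $0\le i\le k$ there is an $i$-saturated Borel map $s_i:R\to M\cup\{\partial\}$ such that $s_i\ne\partial$ almost everywhere, and $(x,s_i(z))\in[z]_i$ whenever $s_i(z)\ne\partial$.
\end{lem}

\begin{proof}
Put $s_k(x,y)=y$, and let $i<k$. The $\sim_i$-classes are relatively closed in the sections of $R$. For $i=0$ this follows from Proposition~\ref{separation}(a), and for $i\ge1$ from part (b) with $\chi<\chi_{i+1}$.

Take compact sets $K_j\subset R$ with $\mu(\bigcup_jK_j)=1$. The set
$$
\{(z,y')\in R\times M:(x,y')\in[z]_i\cap K_j\}
$$
is Borel, and its section over each $z=(x,y)$ is compact. By Novikov's theorem \cite[Theorem 28.8]{Ke}, this section is a Borel function of $z$, with values in the space of compact subsets of $M$. Let $s_i(z)$ be its lexicographically least point, for the least $j$ for which it is non-empty. If there is no such $j$, put $s_i(z)=\partial$.
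\end{proof}

Thus the partition into $\sim_i$-classes is measurable. Its $\sg$-algebra is generated mod $0$ by $(x,s_i(z))$, and does not depend mod $0$ on the choices of $R$ and $s_i$.

\section{Partial Furstenberg Entropies}\label{entropies}

The relative entropy of two probability measures is $\KL(\nu'\|\nu)=\int\log\frac{d\nu'}{d\nu}\,d\nu'$ if $\nu'\ll\nu$, and $+\infty$ otherwise. It is the increasing limit of the relative entropies computed on any refining sequence of finite partitions which generates the $\sg$-algebra. For this fact, and for the monotonicity and the chain rule of conditional mutual information $I(\cdot\,;\cdot|\cdot)$, see \cite{Gr}.

\begin{dfn}
Let $\nu_x^i$ and $\tilde\nu_x^i$ be the images of $\mu_x$ under $s_i$ and $s_i\circ F$ respectively. The \emph{partial Furstenberg entropies} of $\mu$ are $h_0:=0$ and
$$
h_i:=\int_X\KL(\tilde\nu_x^i\|\nu_{fx}^i)\,dm(x)=I\big(x_{-1};s_i(z_0)\,\big|\,x_0\big)\in[0,\infty],\qquad1\le i\le k .
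$$
\end{dfn}

The two expressions agree because $\tilde\nu^i_{x_{-1}}$ and $\nu^i_{x_0}$ are the laws of $s_i(z_0)$ given $x_{-1}$ and given $x_0$. The second one shows that $h_i$ does not depend on the choice of $s_i$, and that $h_1\le\dots\le h_k$. The last of these numbers is the usual Furstenberg entropy,
$$
h_k=\int_X\KL\big((g_x)_*\mu_x\|\mu_{fx}\big)\,dm(x).
$$
We need one lemma for each of the two dimension bounds.

\begin{lem}\label{predict}
Let $1\le i\le k$, and let $h<h_i$ be a real number. There are a finite partition $\{W_a\}$ of $R$ into $i$-saturated Borel sets, a number $b\in(0,1)$, and Borel functions $q_a:X\to[b,1/b]$, such that
$$
\EE[q_a(x_{-1})|x_0]\le1\ \text{ for all }a,\qquad\int\log q_{a(Fz)}(x)\,d\mu(z)>h .
$$
Here $a(z)$ is the index for which $z\in W_{a(z)}$.
\end{lem}

\begin{proof}
Let $\{W_a\}$ be the preimage under $s_i$ of a finite Borel partition of $M\cup\{\partial\}$. We have $\PP(z_0\in W_a|x_{-1})=\mu_{x_{-1}}(F^{-1}W_a)$, and therefore
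$$
\EE[\mu_{x_{-1}}(F^{-1}W_a)|x_0]=\mu_{x_0}(W_a).
$$
So $q_a^*(x)=\mu_x(F^{-1}W_a)/\mu_{fx}(W_a)$, with $0/0=0$, is finite a.e., and it satisfies $\EE[q_a^*(x_{-1})|x_0]\le1$. The function $\log q^*_{a(Fz)}(x)$ has integrable negative part, since $q\log q\ge-1/e$. Its integral is the $m$-average of the relative entropy of $\tilde\nu_x^i$ with respect to $\nu_{fx}^i$ on the chosen partition. By monotone convergence, this exceeds $h$ for a suitable partition. Now put
$$
q_a=\min\{(1-b)q_a^*+b,\,1/b\}\ge(1-b)\min\{q_a^*,1/b\}.
$$
The first inequality persists. The second holds for small $b$, again by monotone convergence.
\end{proof}

\begin{lem}\label{cocycle}
Let $1\le i\le k$, and suppose $h_i<\infty$. There is an $i$-saturated Borel function $\varphi_i\in L^1(\mu)$, with $\int\varphi_i\,d\mu=h_i$, such that
\begin{equation}\label{change}
\int(\Psi\circ F^n)\exp\Big(-\sum_{j=0}^{n-1}\varphi_i\circ F^j\Big)\,d\mu_x\le\int\Psi\,d\mu_{f^nx}
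\end{equation}
for $m$-a.e. $x$, all $n\ge0$, and all $i$-saturated Borel functions $\Psi\ge0$.
\end{lem}

\begin{proof}
As $h_i<\infty$, there is a finite Borel function $\rho\ge0$ such that $\tilde\nu_x^i=\rho(x,\cdot)\,\nu_{fx}^i$ for a.e. $x$. Put $\varphi_i(z)=\log\rho(x,s_i(Fz))$, and $\varphi_i(z)=0$ on the null set where this value of $\rho$ vanishes. Then $\varphi_i$ is integrable with integral $h_i$, and it is $i$-saturated by \eqref{equivariant}.

If $\Psi$ is $i$-saturated, then $\Psi(z)=\Psi(x,s_i(z))$ whenever $s_i(z)\ne\partial$. Hence, for all $x$ outside a null set which does not depend on $\Psi$,
$$
\int(\Psi\circ F)e^{-\varphi_i}\,d\mu_x=\int_{\{\rho(x,\cdot)>0\}}\Psi(fx,s)\,d\nu_{fx}^i(s)\le\int\Psi\,d\mu_{fx}.
$$
The function $(\Psi\circ F)e^{-\varphi_i}$ is again $i$-saturated, so \eqref{change} follows by induction.
\end{proof}

\section{Volume Lemmas without Conformality or Separation}\label{volume}

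We can now prove the main result.

\begin{thm}[Exact dimensionality in fibers]\label{main}
Let $\mu$ be a contracting measure of a smooth skew product. Then $h_1,\dots,h_k$ are finite, and for $m$-a.e. $x$ the measure $\mu_x$ is exact dimensional, of dimension
\begin{equation}\label{formula}
\delta(\mu):=\sum_{i=1}^k\frac{h_i-h_{i-1}}{\chi_i}.
\end{equation}
\end{thm}

\begin{proof}
Put $\chi_{k+1}=\infty$, and for $|\e|<\chi_1$ let
$$
c_i(\e)=\frac1{\chi_i+\e}-\frac1{\chi_{i+1}+\e}>0 .
$$
When the $h_i$ are finite, summation by parts gives $\delta(\mu)=\sum_ic_i(0)h_i$. In view of Lemma~\ref{cubes}, we have to estimate
$$
\Delta_t:=-\frac1t\log\mu_{x_0}(D_t(y_0)).
$$

\medskip\noindent\textbf{Claim 1.} \emph{Almost surely, $\liminf_t\Delta_t\ge\sum_ic_i(0)h_i$.}

\medskip
Fix $\e\in(0,\chi_1)$ and real numbers $h_i'<h_i$. Lemma~\ref{predict} gives partitions $\{W_a^i\}$ and functions $q_a^i$. Let $B$ be a common bound for all the $|\log q_a^i|$. Put $u_i(z)=\log q^i_{a(Fz)}(x)$, so that $\int u_i\,d\mu>h_i'$.

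Now fix $\theta>0$. Choose compact sets $K_a^i\subset W_a^i$ such that $K^i=\bigcup_aK_a^i$ has measure greater than $1-\theta$. If $a\ne a'$, no point of the section $K_{a,x}^i$ is $\sim_i$-equivalent to a point of $K_{a',x}^i$. We cover the compact set $K_{a,x}^i\times K_{a',x}^i$ by finitely many of the sets $V\times V'$ from Proposition~\ref{separation}(b). This shows that for every $x$ there is $L$ such that
\begin{equation}\label{sep}
\dist\big(g_x^j(K_{a,x}^i),g_x^j(K_{a',x}^i)\big)\ge\sqrt N\,e^{-(\chi_i+\e)j}\quad\text{for all } i,\ a\ne a',\ j\ge L .
\end{equation}
(The distance to the empty set is $\infty$.) For a given $L$, the set of $x$ for which \eqref{sep} fails is analytic, hence $m$-measurable, and its measure tends to $0$ as $L\to\infty$. We intersect all the $K_a^i$ with $X'\times M$, for a suitable compact set $X'\subset X$ of measure close to $1$. After this we may assume that \eqref{sep} holds for all $x$ with one $L$, and that still $\mu(K^i)>1-\theta$.

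For large $t$ put
$$
n_i=\lfloor t/(\chi_i+\e)\rfloor,\qquad\text{so that}\qquad 0=n_{k+1}<n_k<\dots<n_1 .
$$
Let $D\in\cD_t$ and $L\le j<n_1$, and let $i$ be the index with $n_{i+1}\le j<n_i$. The right side of \eqref{sep} then exceeds $\diam D$. So the analytic sets
$$
X_{j,D,a}=\{x\in X:g_x^j(K_{a,x}^i)\cap D\ne\emptyset\}
$$
are pairwise disjoint as $a$ varies. Define
$$
\psi_{j,D}=\begin{cases}q_a^i(x_{-j-1})&\text{if }x_{-j}\in X_{j,D,a},\\ 1&\text{if there is no such }a,\end{cases}
\qquad\quad\Pi_D=\prod_{L\le j<n_1}\psi_{j,D}.
$$
By Lemma~\ref{predict} and stationarity, $\EE[\psi_{j,D}|x_{-j}]\le1$. The factors with smaller indices, as well as $x_0$, are functions of $x_{-j}$. So successive conditioning gives $\EE[\Pi_D|x_0]\le1$ for each fixed cube $D$. Consequently,
$$
\EE\big[\mu_{x_0}(D_t(y_0))\,\Pi_{D_t(y_0)}\big]\le\sum_{D\in\cD_t}\EE\big[\mu_{x_0}(D)\,\Pi_D\big]\le1 .
$$
By Observation~\ref{BC}, almost surely
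\begin{equation}\label{lower}
\Delta_t\ge\frac1t\log\Pi_{D_t(y_0)}-o(1).
\end{equation}

Now take $D=D_t(y_0)$, with $j$ and $i$ as above. If $z_{-j}\in K_a^i$, then $x_{-j}\in X_{j,D,a}$, because $g^j_{x_{-j}}(y_{-j})=y_0\in D$. In this case $\log\psi_{j,D}=u_i(z_{-j-1})$. If $z_{-j}\notin K^i$, these two numbers differ by at most $2B$. Hence
$$
\log\Pi_{D_t(y_0)}\ge\sum_{i=1}^k\ \sum_{n_{i+1}\le j<n_i}\Big(u_i(z_{-j-1})-2B\,\one_{\{z_{-j}\notin K^i\}}\Big)-LB .
$$
From \eqref{lower} and Birkhoff's theorem for the inverse of the natural extension,
$$
\liminf_{t\to\infty}\Delta_t\ge\sum_{i=1}^kc_i(\e)(h_i'-2B\theta)\quad\text{almost surely}.
$$
The number $B$ does not depend on $\theta$. Let $\theta\to0$, and then $\e\to0$ and $h_i'\to h_i$, along sequences. This proves Claim 1.

Lemma~\ref{cubes} gives $\limsup_t\Delta_t\le N$. So Claim 1 implies that all the $h_i$ are finite, and Lemma~\ref{cocycle} applies.

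\medskip\noindent\textbf{Claim 2.} \emph{Almost surely, $\limsup_t\Delta_t\le\sum_ic_i(0)h_i$.}

\medskip
Fix $\e\in(0,\chi_1)$. For $L\ge1$ let $\Gamma$ be the set of those $z=(x,y)\in R$ for which all the $s_i(z)$ differ from $\partial$, and
\begin{equation}\label{good}
\mu_x([z]_0)\ge1/L,\qquad|g_x^n(s_i(z))-g_x^n(y)|\le Le^{-(\chi_{i+1}-\e)n}
\end{equation}
for all $n\ge0$ and $0\le i<k$. By Proposition~\ref{separation}(a), we have $\mu_x([z]_0)>0$ whenever $\mu_x(R_x)=1$ and $y$ lies in the support of $\mu_x$. So almost every $z$ satisfies \eqref{good} for some $L$, and we fix $L$ such that $\mu(\Gamma)>0$.

Write $\PP_n(\xi)=\PP(\xi|x_{-n})$. For given $t$, consider the random cubes
$$
\xi_n^i=D_t\big(g^n_{x_{-n}}(s_i(z_{-n}))\big),\qquad0\le i\le k,\quad n\ge0 .
$$
They are defined almost surely, $\xi_n^i$ is an $i$-saturated function of $z_{-n}$, and $\xi_n^k=D_t(y_0)$. For $1\le i\le k$ and fixed integers $0\le n\le n'$, we have the following two estimates, with $C$ depending only on $L$ and $N$:
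\begin{gather}
\EE\Big[\frac{\PP_{n'}(\xi_n^i)}{\PP_n(\xi_n^i)}\exp\Big(-\sum_{n<j\le n'}\varphi_i(z_{-j})\Big)\Big]\le1,\label{time}\\
\EE\Big[\one_{\{\dist(\xi_n^i,\,\xi_{n'}^{i-1})\le2Le^{-t}\}}\frac{\PP_{n'}(\xi_{n'}^{i-1})}{\PP_{n'}(\xi_n^i)}\Big]\le C.\label{level}
\end{gather}
The second is a case of Lemma~\ref{compare}. To prove the first, condition on $x_{-n'}$. The numbers $p_D=\PP(\xi_n^i=D|x_{-n})$ and $p_D'=\PP(\xi_n^i=D|x_{-n'})$ then become constants. The event $\{\xi_n^i=D\}$ says that $z_{-n}$ belongs to a certain $i$-saturated set. Applying \eqref{change} to the indicator of this set, we get
$$
\EE\Big[\one_{\{\xi_n^i=D\}}\exp\Big(-\sum_{n<j\le n'}\varphi_i(z_{-j})\Big)\,\Big|\,x_{-n'}\Big]\le p_D .
$$
Multiply by $p_D'/p_D$ and sum over the cubes with $p_D>0$. The result is at most $\sum_Dp_D'=1$, which proves \eqref{time}.

By Observation~\ref{BC}, almost surely for all large $t$, the random variables in \eqref{time} and \eqref{level} are at most $t^4$ simultaneously for all $i$ and all $n\le n'\le2t/(\chi_1-\e)$. We may therefore use these bounds at random times.

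Put $n_{k+1}=0$. For $1\le i\le k$, let $n_i$ now be the least integer $n\ge t/(\chi_i-\e)$ with $z_{-n}\in\Gamma$. Then $n_{k+1}\le n_k\le\dots\le n_1$. The visits to $\Gamma$ have a positive asymptotic frequency, so $n_i/t\to1/(\chi_i-\e)$ almost surely. By \eqref{good}, each of the cubes $\xi^i_{n_{i+1}}$, $0\le i\le k$, contains a point within distance $Le^{-t}$ of $y_0$. So the indicator in \eqref{level} equals $1$ for $n=n_{i+1}$ and $n'=n_i$. Multiplying the two bounds, we obtain
$$
\PP_{n_{i+1}}(\xi^i_{n_{i+1}})\ge t^{-8}\exp\Big(-\sum_{n_{i+1}<j\le n_i}\varphi_i(z_{-j})\Big)\,\PP_{n_i}(\xi^{i-1}_{n_i}),\qquad1\le i\le k .
$$
For $i=k$ the left side is $\mu_{x_0}(D_t(y_0))$. For $i=1$ the last factor is at least $\mu_{x_{-n_1}}([z_{-n_1}]_0)\ge1/L$. Combining the $k$ inequalities gives
$$
\Delta_t\le\frac1t\sum_{i=1}^k\ \sum_{n_{i+1}<j\le n_i}\varphi_i(z_{-j})+\frac{8k\log t+\log L}t .
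$$
By Birkhoff's theorem the right side converges to $\sum_ic_i(-\e)h_i$. Letting $\e\to0$ proves Claim 2. The theorem follows from the two claims and Lemma~\ref{cubes}.
\end{proof}

Since the base is arbitrary, it can be replaced by a space of strong stable classes. In this way the dimensions along these classes are deduced from the dimension in the whole fiber.

\begin{cor}\label{leaves}
For $1\le i<k$, almost all conditional measures of $\mu$ on the $\sim_i$-classes are exact dimensional, of dimension
$$
\delta_i=\sum_{j>i}\frac{h_j-h_{j-1}}{\chi_j}.
$$
With $\delta_0=\delta(\mu)$ and $\delta_k=0$, the Furstenberg entropy is $h_k=\sum_{i=1}^k(\delta_{i-1}-\delta_i)\chi_i$.
\end{cor}

\begin{proof}
Define $\pi:R\to R$ by $\pi(z)=(x,s_i(z))$ if $s_i(z)\ne\partial$, and $\pi(z)=z$ otherwise. Consider the smooth skew product with base $R$, base map $\pi\circ F$, and fiber map $g_x$ over the point $(x,s)\in R$. By \eqref{equivariant}, $\pi\circ F\circ\pi=\pi\circ F$ almost everywhere. So the image of $\mu$ under $z\mapsto(\pi(z),y)$ is a contracting measure for this skew product, with the same exponents. Its fiber measures are the conditional measures in question.

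Again by \eqref{equivariant}, $\pi(z_{-1})$ and $(x_{-1},\pi(z_0))$ determine each other almost surely. Hence the new partial entropies are
$$
I\big(x_{-1};s_j(z_0)\,\big|\,x_0,s_i(z_0)\big).
$$
They vanish for $j\le i$, and by the chain rule they equal $h_j-h_i$ for $j\ge i$. Now apply Theorem~\ref{main}.
\end{proof}

\section{Smale Endomorphisms with Overlaps}\label{smale}

We return to the setting of \cite{MU}. Let $E$ be a countable alphabet, and let $E_A^+$ and $E_A$ be the one-sided and two-sided shift spaces of an incidence matrix, which need not be irreducible. For $\om\in E_A^+$ we are given non-empty, closed, uniformly bounded sets $Y_\om\subset\R^d$ and open sets $Y_\om^*\supset Y_\om$. We are also given injective $C^1$ maps $T_\om:Y_\om^*\to Y_{\sg\om}^*$ with invertible derivative, with Lipschitz constant at most $\lambda^{-1}<1$, and with $T_\om(Y_\om)\subset Y_{\sg\om}$. All these data are Borel in $\om$. Put $T(\om,y)=(\sg\om,T_\om(y))$, and for $\tau\in E_A$ let $\hat\pi_2(\tau)$ be the only point of
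$$
\bigcap_{n\ge1}T_{\tau|_{-1}^\infty}\circ\dots\circ T_{\tau|_{-n}^\infty}\big(Y_{\tau|_{-n}^\infty}\big).
$$
The map $\hat\pi(\tau)=(\tau|_0^\infty,\hat\pi_2(\tau))$ satisfies $T\circ\hat\pi=\hat\pi\circ\sg$. We assume one of the following regularity conditions:
\begin{itemize}
\item[(i)] The maps $T_\om$ are conformal, and $\log|T_\om'|$ is $\alpha$-H\"older on $Y_\om^*$ with a constant $H$ independent of $\om$. This is the bounded distortion hypothesis of \cite{MU}.
\item[(ii)] Each $Y_\om^*$ contains the $r_0$-neighborhood of $Y_\om$, for a fixed $r_0>0$, and $DT_\om$ is $\alpha$-H\"older with a constant $H_\om$ such that $\log^+H_\om$ is integrable for the measure considered.
\end{itemize}

\begin{thm}\label{thmsmale}
Let $\hat\mu$ be any ergodic $\sg$-invariant probability measure on $E_A$ such that
$$
\int\log\big\|DT_{\tau|_0^\infty}(\hat\pi_2(\tau))^{-1}\big\|\,d\hat\mu(\tau)<\infty,
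$$
and let $\hat\mu^\om$ be its conditional measures given $\tau|_0^\infty=\om$. Then $\mu=\hat\mu\circ\hat\pi^{-1}$ is contracting, and for a.e. $\om$ the measure $\hat\mu^\om\circ\hat\pi_2^{-1}$ is exact dimensional, of dimension $\delta(\mu)$. Moreover, the conditional Shannon entropies satisfy, in $[0,\infty]$,
\begin{equation}\label{shannon}
\mathrm H(\tau_{-1}|\om)=h_i+\mathrm H\big(\tau_{-1}\,\big|\,\om,s_i(\hat\pi(\tau))\big),\qquad 1\le i\le k.
\end{equation}
\end{thm}

\begin{proof}
Conditions (C1) and (C2) are clear, and so is (C3) in case (ii). In case (i) we may assume $\alpha\le1$. For $z=(\om,y)$ put
$$
r=r(z)=\min\{1,\dist(y,\R^d\setminus Y_\om^*)\}.
$$
On $B(y,r)$ we have $|T_\om'|\ge e^{-H}|T_\om'(y)|$. By lifting radial segments, we see that $T_\om(B(y,r))$ contains the ball of radius $e^{-H}|T_\om'(y)|r$ around $T_\om(y)$. Thus $\log r\circ T-\log r$ is bounded below by an integrable function. By Birkhoff's theorem $\frac1n\log r(T^nz)$ converges a.e., and by recurrence the limit is $0$.

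Next, $\|DT_\om(y+u)-DT_\om(y)\|\le Cr^{-1}|u|^\alpha$ for $|u|<r/2$, with a uniform constant $C\ge2$. Since $|T_\om'|\le1$, this follows from (i) if $d=1$, and from Cauchy's estimate if $d=2$. If $d\ge3$ it follows from Liouville's theorem, as $T_\om$ is then a M\"obius map on $B(y,r)$ with no pole in this ball. So (C3) holds with $\ell=C/r$.

Since $\mu_\om=\hat\mu^\om\circ\hat\pi_2^{-1}$, Theorem~\ref{main} applies. Finally, $x_0=\om$ and $x_{-1}=\tau_{-1}\om$. So \eqref{shannon} is the usual relation between entropy and mutual information for the discrete variable $\tau_{-1}$.
\end{proof}

\begin{rem}
Let us recover \cite[Theorem 6.2]{MU}, for a finite Lyapunov exponent. There $k=1$ and $\hat\mu$ is a Gibbs state. The Strong Open Set Condition gives positive measure to the set $\{\tau:\hat\pi_2(\tau)\in\Int Y_\om\}$. This set is forward invariant, so it has full measure. By the Open Set Condition, $\hat\pi(\tau)$ then determines $\tau_{-1}$ almost surely, and \eqref{shannon} gives $h_1=\mathrm H(\tau_{-1}|\om)$. By the Gibbs property $\mathrm H(\tau_{-1})\le h_1+\mathrm{const}<\infty$. Hence $h_1=h_{\hat\mu}(\sg)$ and $\delta(\mu)=h_{\hat\mu}(\sg)/\chi_1$.
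\end{rem}

\section{Stationary Measures with Arbitrary Driving Measures}\label{stationary}

Let $(g_e)_{e\in E}$ be a Borel family of diffeomorphisms of $M$, indexed now by a standard probability space $(E,\vartheta)$. A probability measure $\nu$ on $M$ is \emph{stationary} if $\nu=\int(g_e)_*\nu\,d\vartheta(e)$. Then $\mu=\vartheta^\N\times\nu$ is invariant under $F(\om,y)=(\sg\om,g_{\om_0}(y))$, and $\nu$ is called \emph{ergodic} if $\mu$ is. The driving measure $\vartheta$ need not be discrete.

\begin{thm}\label{thmstat}
In each of the following cases $\nu$ is exact dimensional, and its dimension is given by \eqref{formula}.
\begin{itemize}
\item[(a)] $M$ is a compact manifold,
$$
\int\big(\log^+\|g_e\|_{C^{1+\alpha}}+\log^+\|g_e^{-1}\|_{C^1}\big)\,d\vartheta(e)<\infty,
$$
and $\nu$ is an ergodic stationary measure whose Lyapunov exponents are all negative.
\item[(b)] $\vartheta$ is a probability measure on $\mathrm{SL}_n(\R)$ with $\int\log\|g\|\,d\vartheta<\infty$ and with distinct Lyapunov exponents $\lambda_1>\dots>\lambda_p$, $p\ge2$, and $\nu$ is the law of the unstable Oseledets flag $E_1\subset E_1\oplus E_2\subset\cdots$.
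\item[(c)] $g_e(y)=A_ey+b_e$ are invertible affine maps of $\R^d$, the functions $\log^+\|A_e^{\pm1}\|$ and $\log^+|b_e|$ are integrable, the top Lyapunov exponent of $(A_e)$ is negative, and $\nu$ is the law of $\lim_ng_{e_1}\circ\dots\circ g_{e_n}(0)$ for independent $e_j$ with law $\vartheta$.
\end{itemize}
\end{thm}

\begin{proof}
All fiber measures of $\mu$ equal $\nu$, so it is enough to check that $\mu$ is contracting. In (a), condition (C3) holds with $\ell=C(1+\|g_{\om_0}\|_{C^{1+\alpha}})^C$, whose logarithm is integrable.

In (b) and (c), $\nu$ is the law of an equivariant function of the past. So $\nu$ is stationary, and $\mu$ is ergodic, being a factor of a Bernoulli shift. In (c) the three conditions are immediate, with $\ell=1$. In (b), the $C^2$ norms of $g^{\pm1}$ on the flag manifold are bounded polynomially in $\|g\|$. The tangent space at the Oseledets flag is identified, equivariantly and with tempered distortion, with $\bigoplus_{a<b}\mathrm{Hom}(E_a,E_b)$. Hence the exponents are the numbers $\lambda_b-\lambda_a<0$, and (a) applies.
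\end{proof}

Exact dimensionality in case (a) was known for discrete $\vartheta$ of finite entropy \cite[Corollary 2.7]{BRH}, and for $k=1$ \cite{Mu}. In case (b) it was known for countably supported $\vartheta$ \cite{LL2}.

\section{Global Exact Dimensionality over EMR Maps}\label{emr}

We first show that a long finite piece of the future can replace the whole future. Comparisons of this kind appear in \cite{BPS} and \cite{F}. We write $a_t\preceq b_t$ if almost surely $a_t\le e^{o(t)}b_t$.

\begin{prop}\label{finite}
Let $\mu$ be a contracting measure over a shift with countable alphabet, so that $x_j=(\tau_j,\tau_{j+1},\dots)$, and assume $\mathrm H(\tau_0)<\infty$. Let $l_t\ge0$ be integers, and let $\cG_t$ be generated by $\tau_0,\dots,\tau_{l_t-1}$. Then
$$
\PP(D_t(y_0)|\cG_t)\preceq e^{-t\delta(\mu)}.
$$
Suppose in addition that, for some $C\in\N$, there are points $y^{(t)}$ depending only on $\tau_{-Ct},\dots,\tau_{l_t-1}$, such that almost surely $|y^{(t)}-y_0|\le Ce^{-t}$ for large $t$. Then also $e^{-t\delta(\mu)}\preceq\PP(D_t(y_0)|\cG_t)$.
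\end{prop}

\begin{proof}
Conditioning on $x_0$ shows that $\EE[\PP(\xi|\cG_t)/\PP(\xi|x_0)]\le1$ for every countably valued $\xi$. Take $\xi=D_t(y_0)$. The first assertion then follows from Observation~\ref{BC} and Theorem~\ref{main}.

For the second, let $\xi=D_t(y^{(t)})$. By Lemma~\ref{compare}, replacing $D_t(y_0)$ by $\xi$ changes both conditional probabilities only by factors $e^{o(t)}$. So it is enough to prove that $\PP(\xi|x_0)\preceq\PP(\xi|\cG_t)$. Put $n=Ct$ and $w=(\tau_{-n},\dots,\tau_{-1})$. Then
$$
\EE\Big[\frac{\PP(\xi|x_0)}{\PP(\xi|\cG_t)}\cdot\frac{\PP(w|\cG_t)}{\PP(w|x_0)}\,\Big|\,x_0\Big]\le1 .
$$
Indeed, $\xi$ is a function of $w$ and $\tau_0,\dots,\tau_{l_t-1}$, so the words $w$ giving $\xi=D$ contribute together at most $\PP(\xi=D|x_0)$.

It remains to show that the second ratio is $e^{o(n)}$. Let $I_p=-\log\PP(\tau_0|\tau_1,\dots,\tau_p)$ and $J_p=\sup_{q\ge p}|I_q-I_\infty|$. By martingale convergence $J_p$ decreases to $0$. By Chung's lemma \cite{Ch}, $\sup_pI_p$ is integrable when $\mathrm H(\tau_0)<\infty$, so $J_0\in L^1$. Writing both probabilities as products of one-step probabilities, we get
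$$
\Big|\log\frac{\PP(w|\cG_t)}{\PP(w|x_0)}\Big|\le\sum_{j=1}^nJ_{j-1}\circ\sg^{-j}.
$$
By Birkhoff's theorem the right side is at most $n\,\EE J_p+o(n)$ for every $p$. Hence it is $o(n)$.
\end{proof}

Let now $f:I\to I$ be an EMR map \cite[Definition 9.1]{MU}. Thus $f$ has countably many full $C^2$ branches $I_e$, some iterate of $f$ is uniformly expanding, and R\'enyi's condition holds. Let $X$ be the set of points whose orbits stay in $\bigcup_e\Int I_e$, identified with the set of their itineraries. We use two standard consequences of the definition. The inverse branches of all iterates of $f$ are uniformly Lipschitz. Also, the cylinder interval $I_l(x)$ of order $l$ containing $x\in X$ has length uniformly comparable to $|(f^l)'(x)|^{-1}$.

\begin{thm}\label{global}
Let $U\subset\R^d$ be bounded and open, and let $F:X\times U\to X\times U$ be a smooth skew product over an EMR map $f$. Assume that, for some $C$ and $\lambda>1$,
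\begin{equation}\label{lip}
|g_x^n(y)-g_x^n(y')|\le C\lambda^{-n}|y-y'|,\qquad|g_x(y)-g_{x'}(y)|\le C|x-x'|,
\end{equation}
the latter for $x,x'$ in the same interval $I_e$. Let $\mu$ be a contracting measure with $\chi_f:=\int\log|f'|\,dm<\infty$. Then $\mu$ is exact dimensional on $I\times U$, of dimension
$$
\frac{h_m(f)}{\chi_f}+\delta(\mu).
$$
\end{thm}

\begin{proof}
We have $\sum_e|I_e|<\infty$ and $-\sum_em(I_e)\log|I_e|<\infty$, so $\mathrm H(\tau_0)<\infty$ by Jensen's inequality. Write $h=h_m(f)$. By the theorems of Shannon--McMillan--Breiman and Birkhoff, almost surely
\begin{equation}\label{smb}
\PP(\tau_0,\dots,\tau_{l-1})=e^{-lh+o(l)},\qquad|I_l(x_0)|=e^{-l\chi_f+o(l)} .
\end{equation}
Let $Q_t=D_t(x_0)\times D_t(y_0)$ and $\eta_t=(\tau_0,\dots,\tau_{l_t-1},D_t(y_0))$. Fix $\e\in(0,\chi_f)$.

First take $l_t=\lfloor t/(\chi_f+\e)\rfloor$. Then $|I_{l_t}(x_0)|\ge e^{-t}$ for large $t$, and on this event each value of $Q_t$ occurs with at most three values of $\eta_t$. By Lemma~\ref{compare}, \eqref{smb} and Proposition~\ref{finite},
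$$
\mu(Q_t)\preceq\PP(\eta_t)\preceq e^{-l_th-t\delta(\mu)}.
$$

Next take $l_t=\lceil t/(\chi_f-\e)\rceil$. Then $|I_{l_t}(x_0)|\le e^{-t}$ for large $t$, and on this event each value of $\eta_t$ occurs with at most two values of $Q_t$. So $\PP(\eta_t)\preceq\mu(Q_t)$. Let $(x_j',y_j')$ be another orbit with the same symbols $\tau_{-n},\dots,\tau_{l_t-1}$. Changing the fiber maps one at a time and using \eqref{lip}, we get
$$
|y_0-y_0'|\le C\lambda^{-n}\diam U+C^2\sum_{j=1}^n\lambda^{1-j}|x_{-j}-x'_{-j}|\le C'\big(\lambda^{-n}+|I_{l_t}(x_0)|\big).
$$
Take for $n$ a large fixed multiple of $t$, and choose one such orbit for each word. This defines points $y^{(t)}=y_0'$ as required in Proposition~\ref{finite}. Hence
$$
e^{-l_th-t\delta(\mu)}\preceq\PP(\eta_t)\preceq\mu(Q_t).
$$
Let $\e\to0$ and apply Lemma~\ref{cubes} in $\R^{1+d}$.
\end{proof}

\begin{rem}
The dimensions need not add if $g_x$ is only H\"older in $x$. Let $X$ be the Cantor set of points $x=\sum_{j\ge0}3\om_j4^{-j-1}$, $\om_j\in\{0,1\}$, let $f(x)=4x-3\om_0$, and let $\phi(x)=\sum_{j\ge0}\om_j2^{-j-1}$. The function $\phi$ is $\frac12$-H\"older. On $Y=[-1,2]$ put
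$$
g_x(y)=\phi(fx)+\frac{y-\phi(x)+10\om_0}{100}.
$$
These maps are similarities, and the two images in each fiber are disjoint and lie in $\Int Y$. For the Bernoulli $(\frac12,\frac12)$ measure we have
$$
y_0=\phi(x_0)+10\sum_{j\ge1}\tau_{-j}100^{-j}.
$$
So $m$ has dimension $\frac12$, and the fiber measures have dimension $\log2/\log100<\frac12$. But $\phi(x_0)$ is uniformly distributed on $[0,1]$ and is independent of the series. Hence the law of $y_0$ is absolutely continuous, and the lower pointwise dimension of $\mu$ is at least $1$ almost everywhere. In particular, the formula of \cite[Theorem 8.6]{MU} requires a further hypothesis on the dependence of $g_x$ on $x$.
\end{rem}

\section{Continued Fractions and Approximation Coefficients}\label{dl}

Let $G(x)=\{1/x\}$ be the Gauss map on the irrationals of $(0,1)$. For $x=[a_1,a_2,\dots]$ with convergents $p_n/q_n$, put $\Theta_n(x)=q_n^2|x-p_n/q_n|$. The distribution of the pairs $(\Theta_n,\Theta_{n-1})$ was studied in \cite[Section 10]{MU} for the equilibrium states of the potentials $-s\log|G'|$. Theorem~\ref{global} applies to all ergodic measures with finite exponent.

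\begin{cor}
Let $m$ be an ergodic $G$-invariant probability measure with $\chi=\int\log|G'|\,dm<\infty$. There is a probability measure $\zeta_m$ on $\R^2$ such that, for $m$-a.e. $x$, the sequence $(\Theta_n(x),\Theta_{n-1}(x))$ is equidistributed with respect to $\zeta_m$. The measure $\zeta_m$ is exact dimensional, of dimension $2h_m(G)/\chi$.
\end{cor}

\begin{proof}
Let $U=(-\frac14,2)$ and $F(x,y)=(Gx,1/(a_1(x)+y))$. Extend the digits of $x$ to a two-sided stationary sequence $(\tau_j)$, and let $\mu$ be the law of
$$
(x_0,y_0)=([\tau_0,\tau_1,\dots],[\tau_{-1},\tau_{-2},\dots])\in(0,1)^2 .
$$
We have $|(g_x^n)'(y)|=(q_n+yp_n)^{-2}$, which is uniformly comparable to $q_n^{-2}$, and hence to $|I_n(x)|$. Also $g_x''$ is uniformly bounded on $U$. So \eqref{lip} holds, and $\mu$ is contracting with $k=1$ and $\chi_1=\chi$. Since $y_0$ determines $\tau_{-1}$, we have $h_1=\mathrm H(\tau_{-1}|x_0)=h_m(G)$. By Theorem~\ref{global}, $\mu$ is exact dimensional of dimension $2h_m(G)/\chi$.

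By Birkhoff's theorem and the contraction in fibers, the sequence $F^n(x,0)$ is $\mu$-equidistributed for $m$-a.e. $x$. The classical identities recalled in \cite[Section 10]{MU} say that
$$
(\Theta_n(x),\Theta_{n-1}(x))=\Phi(F^n(x,0)),\qquad\Phi(x,y)=\Big(\frac x{1+xy},\frac y{1+xy}\Big).
$$
The map $\Phi$ is continuous on $[0,1]^2$, and it is a diffeomorphism of $(0,1)^2$ onto its image. So $\zeta_m=\mu\circ\Phi^{-1}$ has the required properties.
\end{proof}

\end{document}
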